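\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,xcolor,hyperref}
\setlist[enumerate]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{mainone}{Theorem \ref*{thm:main1}}
\newtheorem*{maintwo}{Theorem \ref*{thm:main2}}

\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\Ext}{\mathop{\mathsf{Ext}}}
\newcommand{\NExt}{\mathop{\mathsf{NExt}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\up}{{\uparrow}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\new}[1]{\textcolor{blue}{#1}}

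\title{Every recursively enumerable degree occurs even in $\Ext\IPC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the decision problems of superintuitionistic calculi, that is, of the finitely axiomatizable logics in the lattice $\Ext\IPC$. We prove that every recursively enumerable Turing degree is the degree of such a calculus. The calculus can be chosen to be Kripke complete and to have all of its finite-variable fragments decidable. It follows that decidability is a $\Sigma^0_3$-complete property in $\Ext\IPC$, that decidable calculi obey no common time bound, and that some finitely based variety of Heyting algebras has a solvable but not uniformly solvable word problem. The results on degrees carry over to $\NExt\Grz$, $\NExt\s{S4}$ and $\NExt\s{K4}$. The proof simulates a Minsky machine using the method of good valuations, as formulated by Chen and Takahashi. The main new step is a completeness theorem for the simulating calculus, which bounds its degree from above.
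\end{abstract}

\section{Introduction}

This paper is about the degrees of unsolvability of superintuitionistic calculi. A \emph{calculus} is a finitely axiomatizable logic. We write $\Ext\IPC$ for the lattice of extensions of intuitionistic propositional logic, and $\NExt L$ for the lattice of normal extensions of a modal logic $L$. The theorems of a calculus form a recursively enumerable (r.e.) set, so every calculus has an r.e.\ Turing degree. Shehtman \cite{Sh} showed that in $\Ext\IPC$ this degree need not be $\mathbf 0$; see \cite[Chapter 16]{CZ} for the history and \cite{Bok} for the number of variables needed in the axioms. To our knowledge, the following two questions have remained open.
\begin{enumerate}[label=(Q\arabic*)]
\item \emph{Post's problem for superintuitionistic calculi.} Is there a calculus in $\Ext\IPC$ whose degree lies strictly between $\mathbf 0$ and $\mathbf 0'$? More generally, which degrees occur?
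\item Does every undecidable calculus in $\Ext\IPC$ have an undecidable fragment in finitely many variables?
\end{enumerate}

For other finitely presented objects such questions were answered long ago. Every r.e.\ degree is the degree of the word problem of a finitely presented group (see \cite{Boo}), of a finitely axiomatizable first-order theory \cite{Han}, and of a finitely axiomatizable subsystem of classical propositional logic \cite{Gla,Ihr}. These subsystems are not superintuitionistic: they have so few axioms that all derivations can be surveyed. The finite group presentations with a solvable word problem form a $\Sigma^0_3$-complete set \cite{BR}. The analogue of (Q2) for general varieties was answered negatively by Wells \cite{Wel} and by Mekler, Nelson and Shelah \cite{MNS}.

In modal logic, a Thue system can be written as a polymodal calculus and then simulated with one modality \cite{KW}, but the resulting logics are not transitive. For transitive and superintuitionistic logics the usual tool is Chagrov's simulation of Minsky machines. It shows that decidability is an undecidable property in $\Ext\IPC$ and $\NExt\Grz$ \cite{CZ93}, and it was recently extended to transitive tense logics \cite{CT1} and to the extensions of $\Grz_t$ \cite{CT2}. Such a simulation bounds the degree of a calculus only from below, because it says nothing about formulas other than those which code configurations. The recent work on Medvedev's logic \cite{AK,Paw} does determine its degree, but that logic is not r.e.

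We answer both questions with one construction. From an r.e.\ set $E$ we compute a calculus $L_E\in\Ext\IPC$ that is Turing equivalent to $E$ and all of whose finite-variable fragments are decidable. So every r.e.\ degree occurs, and the answer to (Q2) is negative. We also obtain the exact complexity of the property of being decidable, which sharpens the result of \cite{CZ93}. The Blok--Esakia theorem transfers the results on degrees to transitive modal logics.

Our starting point is the method of \emph{good valuations}, which Chen and Takahashi \cite{CT2} extracted from earlier arguments of Fine and of Chagrov and Zakharyaschev. The axioms are guarded by one formula, so that only valuations refuting the guard matter, and under these valuations the points of a suitable frame are uniformly definable. We also take from \cite{CT2} the use of three variables to name three neighbouring points of a ladder, together with an axiom that moves them one step down. There the guard serves to verify the axioms on a single frame. Here it controls \emph{all} frames of the calculus: every rooted frame with a good valuation is forced to consist of a few ladders and chains, an antichain below them, and a root. This leads to a completeness theorem. Reading simulation axioms as first-order conditions goes back to Chagrova \cite{Cha}, and selecting countermodels by maximal points goes back to Fine \cite{Fin}.

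Two further devices limit what a formula can ask about the machine. First, a formula might ask whether a run ever visits some state with a large counter, and this could be harder than $E$. We force the presence of inert points, called \emph{decoys}, which a given formula cannot tell from configurations with a large counter. Only finitely many reachability questions then remain for each candidate countermodel. Second, the machine has to measure its input against a chain in the frame. A formula in $m$ variables distinguishes at most $m+1$ points of this chain, so it can ask only about inputs up to $m$.

Table~\ref{tab} collects the results, with the new ones in \new{blue}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
 & Undec. & Degrees & Dec. & Fragm.\\ \hline
$\NExt\s{K4}$, $\NExt\s{S4}$, $\NExt\Grz$ & yes & \new{all r.e.} & \new{$\Sigma^0_3$-complete} & ?\\ \hline
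$\Ext\IPC$ & yes & \new{all r.e.} & \new{$\Sigma^0_3$-complete} & \new{yes}
\end{tabular}

\smallskip
{\footnotesize Undec.: some calculus is undecidable. Degrees: the degrees of calculi. Dec.: the complexity of the set of decidable calculi. Fragm.: some undecidable calculus has all finite-variable fragments decidable.}
\caption{Decision problems of calculi}\label{tab}
\end{table}

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:machine} builds the machine. Section~\ref{sec:main} states the two main theorems, draws their consequences, and then proves them.

\section{Preliminaries}\label{sec:pre}

\subsection{Superintuitionistic logics}

Our general reference is \cite{CZ}. Formulas are built with $\bot,\wedge,\vee,\to$, and $\neg\varphi$ abbreviates $\varphi\to\bot$. The connectives $\wedge$ and $\vee$ bind more strongly than $\to$. The \emph{$m$-variable fragment} of a logic is the set of its theorems in $m$ fixed variables.

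In a poset, $x$ \emph{sees} $y$ if $x\le y$. We write $\up x$ for the set of points seen by $x$, and $x\parallel y$ if $x$ and $y$ are incomparable. Maximal points are called \emph{leaves}. By a \emph{frame} we mean a poset with a family of \emph{admissible} upsets that contains $\varnothing$ and is closed under $\cap$, $\cup$ and $U\to U'=\{x:\up x\cap U\subseteq U'\}$, subject to two conditions:
\begin{itemize}
\item if $x\not\le y$, then some admissible upset contains $x$ but not $y$;
\item every point sees a leaf.
\end{itemize}
Hence, if no member of a finite set $Y$ sees $x$, some admissible upset includes $Y$ and omits $x$. We use this without comment when choosing valuations. In a \emph{Kripke frame} all upsets are admissible. Valuations take admissible values, and truth and validity are defined as usual. In particular, $\varphi\to\chi$ is false at $x$ iff $x$ sees a point where $\varphi$ is true and $\chi$ is false.

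Given a formula $\psi$ and a valuation, the \emph{type} $\tau(x)$ of a point is the set of subformulas of $\psi$ true at $x$. A point is \emph{$\tau$-maximal} if it sees no other point of the same type.

\begin{lemma}\label{lem:canon}
If $L\in\Ext\IPC$ and $\psi\notin L$, then there are a rooted frame validating $L$ and a valuation refuting $\psi$ at its root such that every point sees a $\tau$-maximal point of its own type.
\end{lemma}
\begin{proof}
Take a prime $L$-theory that omits $\psi$, and order the prime $L$-theories that include it by inclusion. Let the sets $\{x:\varphi\in x\}$ be admissible, and use the canonical valuation. The union of a chain of prime theories is a prime theory, so Zorn's lemma provides the leaves and the $\tau$-maximal points.
\end{proof}

Call a set $Y$ of points \emph{witnessed} if, whenever $x\in Y$ and a subformula $\varphi\to\chi$ of $\psi$ is false at $x$, the point $x$ sees some $y\in Y$ at which $\varphi$ is true and $\chi$ is false.

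\begin{lemma}\label{lem:select}
Restricting a model to a witnessed set does not change the types of its points. Every finite set is included in a finite witnessed set.
\end{lemma}
\begin{proof}
The first statement is an induction on subformulas. For the second, add witnesses repeatedly. A new point is needed only when $\varphi$ is false at $x$, and then its type is strictly larger than $\tau(x)$. So the process stops.
\end{proof}

\subsection{Degrees}

We write $\le_m$ and $\le_T$ for many-one and Turing reducibility, and $W_e$ for the r.e.\ set with index $e$. We use three standard facts \cite{Soa}. An r.e.\ set whose complement is r.e.\ in $E$ is Turing reducible to $E$. There are r.e.\ degrees strictly between $\mathbf 0$ and $\mathbf 0'$. The set $\{e: W_e\text{ is decidable}\}$ is $\Sigma^0_3$-complete. The complexity of a property $P$ in $\Ext\IPC$ is that of the set $\{\varphi:\IPC+\varphi\text{ has }P\}$, and similarly for modal logics.

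\subsection{Minsky machines}

Our Minsky machines are nondeterministic and have two counters and a \emph{pointer}. A machine $\M$ is a finite set of \emph{instructions} $(t,o,t')$, where $t,t'$ are states and
\[o\in\{\s{inc}_1,\s{inc}_2,\s{dec}_1,\s{dec}_2,\s{zero}_1,\s{zero}_2,\s{adv}\}.\]
It is run with a \emph{bound} $h\in\omega$. A \emph{configuration} $\tup{t,k,l,j}$ consists of a state, the values of the two counters, and a pointer value $j\le h$. The instruction $(t,o,t')$ changes the state from $t$ to $t'$ and acts as follows.
\begin{itemize}
\item $\s{inc}_i$ adds $1$ to counter $i$.
\item $\s{dec}_i$ subtracts $1$ from counter $i$, and applies only if that counter is positive.
\item $\s{zero}_i$ changes nothing else, and applies only if counter $i$ is $0$.
\item $\s{adv}$ replaces $j$ by any $j'$ with $j<j'\le h$, and applies only if $j<h$.
\end{itemize}
For $Z\subseteq\{1,2\}$, let $\M^Z$ be $\M$ without its $\s{zero}_i$-instructions for $i\in Z$.

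\section{Machines with Prescribed Reachability}\label{sec:machine}

We need a machine whose reachability problem is no harder than $E$, even from configurations that never occur in an intended computation. Machines with configuration problems of prescribed degree were first built by Shepherdson \cite{She}. We give a direct construction, using Minsky's coding by prime powers \cite{Min}.

\begin{lemma}\label{lem:machine}
From an index of an r.e.\ set $E$ one can compute a machine $\M$ with distinct states $s$ and $f$ such that the following hold.
\begin{enumerate}
\item Let $j+n\le h$. If $n\in E$, then $\tup{f,0,0,h}$ is reachable from $\tup{s,2^n,0,j}$. If $n\notin E$, then no configuration with state $f$ is reachable from it.
\item There is an algorithm that, given $Z$, $h$, the finite set $E\cap[0,h]$ and two configurations, decides whether the second is reachable from the first in $\M^Z$ with bound $h$.
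\end{enumerate}
\end{lemma}
\begin{proof}
Take a deterministic register machine $R$ which, started with $n$ in its first register and $0$ in the others, reaches its halting state $f$ iff $n\in E$. Let $R'$ be the nondeterministic machine with the registers of $R$, two new registers $Q$ and $F$, and a pointer, which goes through four phases in order.
\begin{enumerate}[label=(\alph*)]
\item In state $s$, increment $F$ any number of times.
\item Test that all registers of $R$ are $0$.
\item While $Q>0$, decrement $Q$, increment the first register of $R$, and advance the pointer.
\item Run $R$, decrementing $F$ before each step.
\end{enumerate}
The machine is stuck if a test, decrement or advance is impossible. Every run of $R'$ from a state other than $s$ is finite, since $Q$ bounds phase (c) and $F$ bounds phase (d). From state $s$, with $Q=n$ and pointer $j$, the state $f$ is reachable iff the registers of $R$ are $0$, $n\in E$ and $j+n\le h$. In that case the least possible final pointer is $j+n$, and it is attained with arbitrarily large values of $F$.

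Assign distinct primes to the registers, with $2$ assigned to $Q$, and let $P$ be a larger prime. A number $v\ge1$ codes the register contents by the exponents of these primes; its other prime factors are ignored. We let every step of $R'$ also multiply $v$ by $P$. For a register with prime $\pi$, an increment, a decrement and a zero test then become
\[x+1\mapsto P\pi x+P\pi,\qquad \pi x+\pi\mapsto Px+P,\qquad \pi x+c\mapsto P\pi x+Pc\quad(0<c<\pi),\]
and an advance becomes $x+1\mapsto Px+P$. Each of these \emph{rules} has the form $ax+a'\mapsto bx+b'$ with $1\le a'\le a<P$ and $b,b'\geq1$, and it strictly increases $v$.

The machine $\M$ has the states of $R'$ and, for each rule, a \emph{routine} with its own states. The routine leads from the source state of the rule to its target state as follows.
\begin{itemize}
\item Test that counter 2 is $0$.
\item Any number of times, subtract $a$ from counter 1 and add $1$ to counter 2.
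\item Subtract $a'$ from counter 1 and test that it is $0$.
\item Any number of times, subtract $1$ from counter 2 and add $b$ to counter 1.
\item Add $b'$ to counter 1, advance the pointer if required, and test that counter 2 is $0$.
\end{itemize}
We also add $(f,\s{dec}_1,f)$ and $(f,\s{adv},f)$. Call a configuration \emph{main} if its state belongs to $R'$ and counter 2 is $0$; its \emph{value} is counter 1. A completed routine applies its rule to the value, so (1) holds.

For (2), note that every run within a routine or within $f$ is finite, and that branching is finite. If $Z\ne\varnothing$, no routine can be traversed from beginning to end. Then all runs are finite, and by K\"onig's lemma we can list everything reachable.

Let $Z=\varnothing$. The runs up to the first main configuration form a finite tree, so we may assume that the initial configuration is main. If its state is not $s$, or its value is $0$, all runs are again finite. So let it be $\tup{s,v,0,j}$ with $v\geq1$, and let the target be $\tup{t,k,l,j'}$.

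Suppose $t\ne f$. Throughout a routine started on value $v'$, we have $v'\le P(k'+l'+2)$, where $k',l'$ are the current counters. So a run to the target passes only through main configurations of value at most $P(k+l+2)$. Their values increase strictly, so a finite search suffices.

Suppose $t=f$, and let $n$ be the exponent of $2$ in $v$. By the description of $R'$ and the two instructions at $f$, the target is reachable iff $l=0$, the registers of $R$ coded by $v$ are $0$, $j+n\le j'$, and $n\in E$. As $j'\le h$, this can be decided from $E\cap[0,h]$.
\end{proof}

\section{Degrees of Calculi in $\Ext\IPC$}\label{sec:main}

\subsection{Main theorems}

We state the theorems and their consequences first, and prove the theorems in the remaining subsections.

\begin{theorem}[Main Theorem 1]\label{thm:main1}
From an index of an r.e.\ set $E$ one can compute a finite axiomatization of a Kripke complete logic $L_E\in\Ext\IPC$ such that $E\le_m L_E\le_T E$.
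\end{theorem}

\begin{corollary}\label{cor:deg}
\begin{enumerate}
\item The degrees of the calculi in $\Ext\IPC$ are exactly the r.e.\ degrees. In particular, some lie strictly between $\mathbf 0$ and $\mathbf 0'$.
\item Decidability is a $\Sigma^0_3$-complete property in $\Ext\IPC$. In particular, the decidable calculi cannot be effectively listed.
\item For every computable $g$, some decidable calculus in $\Ext\IPC$ is not decidable in time $g$.
\end{enumerate}
\end{corollary}
\begin{proof}
Item (1) is immediate. For (2), the theorem reduces $\{e:W_e\text{ is decidable}\}$ to the property. The converse reduction sends $\varphi$ to an index of $\IPC+\varphi$.

For (3), we may assume that $g$ is increasing. The reduction $n\mapsto\psi_n$ of Section~\ref{sec:red} runs in time $T(n)=2^{2^{2^n}}$ for all large $n$, whatever $E$ is. By diagonalization, choose a decidable $E$ that is not decidable in time $O(g(T(n))+T(n))$. Then $L_E$ is as required.
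\end{proof}

\begin{corollary}
Items (1) and (2) of Corollary~\ref{cor:deg} also hold in $\NExt\Grz$, $\NExt\s{S4}$ and $\NExt\s{K4}$.
\end{corollary}
\begin{proof}
Let $\s T$ be the G\"odel translation, and put $\sigma L=\Grz\oplus\{\s T(\varphi):\varphi\in L\}$. By the Blok--Esakia theorem \cite[Section 9.6]{CZ}, $\sigma$ is an isomorphism from $\Ext\IPC$ onto $\NExt\Grz$. Moreover, $\varphi\in L$ iff $\s T(\varphi)\in\sigma L$, and $\sigma(\IPC+\varphi)=\Grz\oplus\s T(\varphi)$.

We now argue as \cite{CT2} does in the tense case. By compactness, for every modal formula $\chi$ there is a $\varphi$ with $\Grz\oplus\chi=\Grz\oplus\s T(\varphi)$, and one can be found by enumerating proofs. Then $\chi\in\sigma L$ iff $\varphi\in L$. So $\sigma L_E$ is many-one equivalent to $L_E$. It is finitely axiomatizable over each of the three base logics, uniformly in the index of $E$.
\end{proof}

The second theorem answers (Q2).

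\begin{theorem}[Main Theorem 2]\label{thm:main2}
For every r.e.\ set $E$ and every $m$, the $m$-variable fragment of $L_E$ is decidable.
\end{theorem}

\begin{corollary}
There is a finitely based variety of Heyting algebras in which every finitely presented algebra has a solvable word problem, but no single algorithm solves all these problems.
\end{corollary}
\begin{proof}
Take the variety of $L_E$ for an undecidable $E$. A finite presentation has $m$ generators and, without loss of generality, one relation $\delta=1$. By the deduction theorem, $\varphi=\chi$ holds in the presented algebra iff $\delta\to(\varphi\leftrightarrow\chi)$ belongs to the $m$-variable fragment of $L_E$. A uniform algorithm would decide $L_E$.
\end{proof}

\begin{remark}
Our proof of Theorem~\ref{thm:main2} does not transfer to $\NExt\Grz$, where one variable distinguishes arbitrarily many points of a chain. We leave the modal version of (Q2) open.
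\end{remark}

From now on we fix $E$ and the machine $\M$ of Lemma~\ref{lem:machine}. We name its states $6,7,\dots,K$, so that $K\ge7$. The proof has four steps.
\begin{enumerate}
\item Section~\ref{sec:good} introduces the guard $\gamma$ and axioms that fix the shape of every rooted frame with a good valuation.
\item Section~\ref{sec:sim} adds the axioms that simulate $\M$, and proves soundness.
\item Section~\ref{sec:comp} proves completeness.
\item Section~\ref{sec:red} gives the reductions between $E$ and $L_E$.
\end{enumerate}

\subsection{Normal frames and good valuations}\label{sec:good}

A \emph{labelled frame} is a frame with a root $r$ and exactly $K$ leaves, named $1,\dots,K$. The \emph{support} $\supp x$ is the set of leaves seen by $x$. Throughout, $i$ ranges over $\{1,2\}$. We define the upsets
\[A_i=\{x:\supp x\subseteq\{2i-1,2i\}\},\qquad C=\{x:\supp x=\{5\}\},\]
\[B=A_1\cup A_2\cup\{x:|\supp x|=1\}.\]
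The points outside $B\cup\{r\}$ are the \emph{middle points}. The sets $A_1$ and $A_2$ will carry the counters, $C$ will carry the pointer, and middle points will carry configurations.

A \emph{triple} is a sequence $(u,v,w)$ of points of one $A_i$ with $u\parallel v\parallel w$ and $w<u$. The \emph{markers} are the set $\{1,2,3\}$ and the sets $\{j,j+1\}$ for $1\le j<K$.

\begin{definition}
A labelled frame is \emph{normal} if the following hold.
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item The supports with two or three elements are exactly the markers.
\item $C$ is a chain, and for $j\notin\{1,3,5\}$ only the leaf $j$ has support $\{j\}$.
\item All proper successors of a middle point lie in $B$.
\item The graph $(A_i,\parallel)$ has no triangle, no $4$-cycle, and no vertex with three neighbours.
\item For every triple $(u,v,w)$ there is a triple $(v,w,z)$.
\end{enumerate}
\end{definition}

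By (N2), $B$ consists of $A_1$, $A_2$, $C$ and the states.

\begin{lemma}\label{lem:ladder}
Consider a labelled frame satisfying \textup{(N4)}.
\begin{enumerate}
\item Let $u\parallel v\parallel w\parallel z$ in $A_i$, with $u\ne w$ and $v\ne z$. Then $w<u$ iff $z<v$, and either inequality implies $z<u$.
\item Let $(u,v,w)$ and $(v,w,z)$ be triples, and let $U$ be an upset of $A_i$. If $v\in U$ and $u\notin U$, then $U=\up v$. If $u,v\in U$ and $w,z\notin U$, then $U=\up u\cup\up v$.
\item Suppose that \textup{(N5)} also holds. Then $A_i$ is a linear sum of the components of $(A_i,\parallel)$. Each component has at most two points, or is a sequence $(a_k)$ indexed by $\omega$ or $\mathbb Z$ in which $a_l<a_k$ iff $l\ge k+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (N4), each of the pairs $\{u,w\}$, $\{v,z\}$, $\{u,z\}$ consists of two distinct comparable points. Suppose $w<u$. Then $z<u$, since otherwise $w<z$. Hence $z<v$, since otherwise $v<u$. Suppose instead $z<v$. Then $z<u$, since otherwise $u<v$. Hence $w<u$, since otherwise $z<w$.

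(2) Let $y\in A_i\setminus\up v$. If $y\parallel v$, then $y\in\{u,w\}$. If $y<v$, then $w\not\le y$, so either $y<w$, or $y\parallel w$ and thus $y=z$. Hence $y$ is $u$, or $z$, or a point that sees $w$. All these points see $u$, and both statements follow.

(3) Every poset is a linear sum of the components of its incomparability graph. A component with at least three points contains a path on three points, which is a triple when read in one of its two directions. By (N5) it contains an infinite path, and by (N4) it is a one-way or two-way infinite path. By (1), all its consecutive triples have the same direction, so $a_{k+2}<a_k$ and $a_{k+3}<a_k$ for all $k$. Transitivity gives the rest.
\end{proof}

We now define the guard. With variables $q_1,\dots,q_K$ and for $J\subseteq\{1,\dots,K\}$, put
\[\alpha_j=q_j\wedge\bigwedge_{l\ne j}\neg q_l,\qquad \nu_J=\bigwedge_{j\notin J}\neg\alpha_j,\qquad \varepsilon_J=\nu_J\to\bigvee_{j\in J}\neg\alpha_j.\]
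We abbreviate $\nu_j=\nu_{\{j\}}$, $\lambda_i=\nu_{\{2i-1,2i\}}$ and $\beta=\lambda_1\vee\lambda_2\vee\bigvee_j\nu_j$. A leaf has \emph{colour} $j$ if $\alpha_j$ is true at it. A leaf has at most one colour, and $\varepsilon_J$ is false at $x$ iff $x$ sees a point whose leaves display exactly the colours in $J$.

\begin{definition}
Let $\gamma=\bigvee\{\varepsilon_J:J\text{ is a marker}\}$. A valuation is \emph{good} if $\gamma$ is false at some point. A valuation on a labelled frame is \emph{proper} if every leaf $j$ has colour $j$.
\end{definition}

Every labelled frame has proper valuations. Under any of them, $\nu_J$ is true at $x$ iff $\supp x\subseteq J$. So $\lambda_i$, $\nu_5$ and $\beta$ define $A_i$, $C$ and $B$.

\begin{lemma}\label{lem:good}
On a normal frame, a valuation is good iff it is proper, and $\gamma$ can be false only at the root.
\end{lemma}
\begin{proof}
Proper valuations are good by (N1). Suppose that $\gamma$ is false at $x$. Then $x$ sees leaves of all $K$ colours. So it sees all leaves, and the colouring is a permutation $\pi$ of $\{1,\dots,K\}$. For each marker $J$, the set $\pi^{-1}[J]$ is a support, hence a marker by (N1). Thus $\pi^{-1}$ is an automorphism of the path $1,2,\dots,K$ that fixes the set $\{1,2,3\}$, and so it is the identity. Finally, $x$ properly sees a point with support $\{2,3\}$. This point is not in $B$, so $x=r$ by (N3).
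\end{proof}

Next we name points of $A_i$. With fresh variables $p_i,p'_i,p''_i$, put
\begin{align*}
\xi_i^0&=\lambda_i\wedge p'_i\wedge p''_i\to p_i, & \xi_i^1&=\lambda_i\wedge p_i\wedge p''_i\to p'_i,\\
\xi_i^2&=\lambda_i\wedge p'_i\to p_i\vee p''_i, & \xi_i^3&=\lambda_i\wedge\xi_i^2\to\xi_i^0\vee\xi_i^1,
\end{align*}
and $\s{tri}_i=\xi_i^0\vee\xi_i^1\vee\xi_i^2$. A valuation \emph{names} a triple $(u,v,w)$ of $A_i$ if $\xi_i^0$, $\xi_i^1$, $\xi_i^2$ are false exactly at the points that see $u$, $v$, $w$, respectively.

\begin{lemma}\label{lem:name}
Consider proper valuations on a labelled frame satisfying \textup{(N4)}.
\begin{enumerate}
\item If $\s{tri}_i$ is false at $r$, then some triple of $A_i$ is named.
\item Every triple of $A_i$ is named under suitable values of $p_i,p'_i,p''_i$.
\item If $(u,v,w)$ is named, then $\xi_i^3$ is false at $x$ iff $x$ sees a point $z$ such that $(v,w,z)$ is a triple. There is at most one such $z$.
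\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $k\le2$, let $Y_k\subseteq A_i$ be the set of points at which the antecedent of $\xi_i^k$ is true and its consequent is false. These sets are nonempty and pairwise disjoint. On $Y_1$, the variable $p_i$ is true and $p'_i$ is false; on $Y_0\cup Y_2$ it is the other way round. So each point of $Y_1$ is incomparable with each point of $Y_0\cup Y_2$. As no vertex has three neighbours, $Y_0=\{u\}$ and $Y_2=\{w\}$ for some $u,w$. As there is no $4$-cycle, $Y_1=\{v\}$ for some $v$. The points $u$ and $w$ are comparable, and $p''_i$ is true at $u$ but not at $w$. Hence $w<u$.

(2) Make $p_i$ true at $v$ but not at $u$, and hence not at $w$. Make $p'_i$ true at $u,w$ but not at $v$, and $p''_i$ true at $u,v$ but not at $w$. Then $u\in Y_0$, $v\in Y_1$ and $w\in Y_2$, and the proof of (1) applies.

(3) The formula $\xi_i^3$ is false at $x$ iff $x$ sees some $z\in A_i$ that sees $u$ and $v$ but not $w$. Such a $z$ differs from $v$, and $w\not\le z$ since $w\not\le v$. So $(v,w,z)$ is a triple. The converse is Lemma~\ref{lem:ladder}(1), and uniqueness follows from (N4).
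\end{proof}

Here are the first axioms of $L_E$. In (I), the formulas $\alpha'_j$ are defined like the $\alpha_j$, but from $K+1$ variables. In (V), $P$ ranges over the posets $1+1+1$, $1+3$ and $2+2$, that is, the disjoint unions of chains of these sizes. The variables $p,p',p_a$ are distinct from the $q_j$.
\begin{align}
&\textstyle\bigvee_{j=1}^{K+1}\neg\alpha'_j,\tag{I}\\
&\gamma\vee\varepsilon_J\qquad(|J|\in\{2,3\},\ J\text{ not a marker}),\tag{II}\\
&\gamma\vee(\nu_5\wedge p\to p')\vee(\nu_5\wedge p'\to p),\qquad \gamma\vee(\nu_j\to p\vee\neg p)\quad(j\notin\{1,3,5\}),\tag{III}\\
&\gamma\vee p\vee(p\to p'\vee(p'\to\beta)),\tag{IV}\\
&\textstyle\gamma\vee\bigvee_{a\in P}\bigl(\lambda_i\wedge\bigwedge_{b\in P,\ a\not\le b}p_b\to p_a\bigr),\tag{V}\\
&\xi_i^3\to\gamma\vee\s{tri}_i.\tag{VI}
\end{align}

\begin{lemma}\label{lem:shape}
Every normal frame validates \textup{(I)--(VI)}. Conversely, a rooted frame that validates \textup{(I)--(VI)} and has a good valuation is normal, once its leaves are named by their colours.
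\end{lemma}
\begin{proof}
Axiom (I) is valid iff no point sees more than $K$ leaves. So a frame as in the second statement has exactly one leaf of each colour, and it becomes a labelled frame in which every marker is a support. In view of Lemma~\ref{lem:good}, it remains to show the following for such labelled frames: under fixed proper values of the $q_j$, conditions (N1)--(N5) hold iff (II)--(VI) are true at $r$ for all values of the other variables. Since $\gamma$ is false at $r$, we may ignore this disjunct.

Axiom (II) excludes the remaining supports with two or three elements, which gives (N1). The first formula of (III) can be refuted iff $C$ contains two incomparable points. The second can be refuted iff some non-leaf has support $\{j\}$. This gives (N2). Axiom (IV) can be refuted iff there are points $r<x<y$ with $y\notin B$, which gives (N3).

Axiom (V) can be refuted iff there is a map $e\colon P\to A_i$ such that $a\not\le b$ implies $e(a)\not\le e(b)$. Indeed, given a refutation, let $e(a)$ be a point at which the antecedent of the disjunct for $a$ is true and $p_a$ is false. Given $e$, make $p_b$ false at $e(b)$ and true at all $e(a)$ with $a\not\le b$. For the three posets, such a map yields a triangle, a vertex with three neighbours, or a $4$-cycle. Conversely, a triangle is a copy of $1+1+1$, and in the absence of triangles the other two patterns are copies of $1+3$ and $2+2$. This gives (N4). Given (N4), axiom (VI) corresponds to (N5) by Lemma~\ref{lem:name}.
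\end{proof}

\subsection{Minsky machine simulation}\label{sec:sim}

A \emph{ray} is a poset $a_0,a_1,\dots$ in which $a_l<a_k$ iff $l\ge k+2$; this is the Rieger--Nishimura ladder. A \emph{block} is a single point, a pair of incomparable points, or a ray.

A normal Kripke frame is \emph{tame} if each $A_i$ is a linear sum of finitely many blocks and $C$ is finite. We then list $C$ as $c_0>c_1>\dots>c_h$. The triples of a tame frame are the sequences $(a_k,a_{k+1},a_{k+2})$ in its rays. The top block of $A_i$ contains the leaves $2i-1$ and $2i$. If it is a ray, we call it \emph{anchored}. In that case $a_2$ has support $\{a_0\}$, so $a_0=2i-1$ and $a_1=2i$ by (N2).

A \emph{position} is a point $a_{k+1}$ of a ray. It stands for the counter value $k$, and its \emph{partner} is $a_k$.

\begin{definition}
In a tame frame, let $t$ be a state, let $v_i\in A_i$ be positions, and let $j\le h$. The upset
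\[[t,v_1,v_2,j]=\{t\}\cup\up v_1\cup\up v_2\cup\up c_j\]
is called a \emph{record}. Adding to it the partner of exactly one of $v_1,v_2$, together with the successors of that partner, gives a \emph{decoy}. A middle point $x$ \emph{realizes} an upset $U\subseteq B$ if $\up x=\{x\}\cup U$.
\end{definition}

No decoy is a record, because its intersection with one of the $A_i$ is not principal.

The instructions of $\M$ act on records. The operation $\s{inc}_i$ moves $v_i$ to the next position of its ray, and $\s{dec}_i$ moves it to the previous position if there is one. The operation $\s{zero}_i$ applies iff $v_i$ is the leaf $2i$, and $\s{adv}$ increases $j$. Thus, on the records over a fixed pair of rays, the instructions act exactly as $\M^Z$ with bound $h$, where $Z$ is the set of those $i$ for which the ray in $A_i$ is not anchored.

\begin{definition}
A tame frame is \emph{standard} if all its decoys are realized and the set of realized records is closed under the instructions of $\M$.
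\end{definition}

Records and decoys contain at least four leaves. So adding middle points that realize them keeps a frame tame, and every tame frame extends in this way to a standard one.

To express standardness we use \emph{tests}, that is, pairs $(\varphi,\chi)$ of formulas. A point \emph{passes} the test if $\varphi$ is true and $\chi$ is false at it. For tests $\theta_k=(\varphi_k,\chi_k)$, put
\[\s{No}(\theta_1,\dots,\theta_n)=\varphi_1\wedge\dots\wedge\varphi_n\to\chi_1\vee\dots\vee\chi_n.\]
This formula is false at the root iff some point passes all the tests. With fresh variables $d,d'$, we define
\begin{align*}
\s{st}_t&=(\nu_{\{1,\dots,5,t\}},\ \neg\alpha_t), & \s{nil}_i&=(\neg\alpha_{2i-1},\ \bot),\\
\s{at}_i&=(\xi_i^0,\ \xi_i^1), & \s{ptr}&=(\nu_5\to d',\ \nu_5\to d),\\
\s{at}_i^+&=(\xi_i^1,\ \xi_i^2), & \s{in}&=(\nu_5\to d,\ \neg\alpha_5),\\
\s{two}_i&=(\xi_i^2\wedge\xi_i^3,\ \xi_i^0\vee\xi_i^1), & \s{pt}&=(\nu_5\wedge d',\ d).
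\end{align*}

\begin{lemma}\label{lem:tests}
Let $V$ be a good valuation on a normal frame that names triples $(u_i,v_i,w_i)$ in both $A_i$.
\begin{enumerate}
\item A point $x$ passes $\s{at}_i$, $\s{at}_i^+$, $\s{two}_i$ iff $\up x\cap A_i$ equals $\up v_i$, $\up w_i$, $\up u_i\cup\up v_i$, respectively.
\item It passes $\s{ptr}$ iff $\up x\cap C$ is included in $V(d')$ but not in $V(d)$. It passes $\s{in}$ iff $\up x\cap C$ is nonempty and included in $V(d)$. It passes $\s{pt}$ iff $x\in C\cap V(d')\setminus V(d)$.
\item If $x$ passes $\s{st}_t$ and sees points of each of $A_1$, $A_2$ and $C$, then $x$ is a middle point whose only proper successor outside $A_1\cup A_2\cup C$ is $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) follows from (N5) and Lemmas~\ref{lem:ladder}(2) and \ref{lem:name}(3). Item (2) is immediate from Lemma~\ref{lem:good}. In (3), the support of $x$ has at least four elements and omits a state, so $x$ is a middle point. Now apply (N2) and (N3).
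\end{proof}

Write $\s{No}_t(\theta_1,\theta_2)$ for $\s{No}(\s{st}_t,\theta_1,\theta_2,\s{ptr})$. To an instruction $I=(t,o,t')$ we attach two formulas according to the table below. The rows for counter 2 are obtained by exchanging the roles of the indices $1$ and $2$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
o&\s{pre}_I&\s{post}_I\\ \hline
\s{inc}_1&\s{No}_t(\s{at}_1,\s{at}_2)&\s{No}_{t'}(\s{at}_1^+,\s{at}_2)\\
\s{dec}_1&\s{No}_t(\s{at}_1^+,\s{at}_2)&\s{No}_{t'}(\s{at}_1,\s{at}_2)\\
\s{zero}_1&\s{No}(\s{st}_t,\s{at}_1,\s{at}_2,\s{ptr},\s{nil}_1)&\s{No}_{t'}(\s{at}_1,\s{at}_2)\\
\s{adv}&\s{No}(\s{st}_t,\s{at}_1,\s{at}_2,\s{in})\vee\s{No}(\s{pt})&\s{No}_{t'}(\s{at}_1,\s{at}_2)
\end{array}
\]

\begin{definition}
Let $\gamma^*=\gamma\vee\s{tri}_1\vee\s{tri}_2$. The logic $L_E$ is the extension of $\IPC$ by \textup{(I)--(VI)} and, for all instructions $I$ and states $t$,
\begin{align}
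&\s{post}_I\to\gamma^*\vee\s{pre}_I,\tag{VII}\\
&\s{No}_t(\s{two}_1,\s{at}_2)\to\gamma^*\vee\s{No}(\s{pt}),\qquad \s{No}_t(\s{at}_1,\s{two}_2)\to\gamma^*\vee\s{No}(\s{pt}).\tag{VIII}
\end{align}
\end{definition}

This is a finite list of axioms, computable from an index of $E$. Call a finite Kripke frame \emph{idle} if it validates (I) and $\gamma$.

\begin{lemma}\label{lem:sound}
Idle frames and standard frames validate $L_E$.
\end{lemma}
\begin{proof}
Every axiom other than (I) follows from $\gamma$, which settles idle frames. A standard frame validates (I)--(VI) by Lemma~\ref{lem:shape}. Suppose that the consequent of (VII) or (VIII) is false at some point under $V$. By Lemmas~\ref{lem:good} and \ref{lem:name}, this point is $r$, and $V$ is good and names triples $(u_i,v_i,w_i)$. We show that the antecedent is false at $r$ as well.

Consider (VII) with $o\ne\s{adv}$. By Lemma~\ref{lem:tests}, a point that passes the tests in $\s{pre}_I$ realizes a record $[t,v_1,v_2,j]$, with $w_i$ in place of $v_i$ if $o=\s{dec}_i$. Here $\up c_j$ is included in $V(d')$ but not in $V(d)$. The instruction applies to this record. For $\s{dec}_i$, this is because $v_i$ is a position. For $\s{zero}_i$, the test $\s{nil}_i$ gives $\supp v_i=\{2i\}$, so $v_i=2i$ by (N2). The resulting record is realized, and a point realizing it passes the tests in $\s{post}_I$.

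If $o=\s{adv}$, we obtain a realized record $[t,v_1,v_2,j]$ with $\up c_j\subseteq V(d)$, and a point $c_{j'}\in V(d')\setminus V(d)$. Then $j'>j$. So $[t',v_1,v_2,j']$ is realized, and $\s{post}_I$ is false at $r$.

For (VIII), take $c_j\in V(d')\setminus V(d)$. A point realizing the appropriate decoy of $[t,v_1,v_2,j]$ passes the tests in the antecedent.
\end{proof}

\subsection{Completeness}\label{sec:comp}

We now show that every non-theorem has a countermodel with a finite description. Fix a formula $\psi$ in $m$ variables; types are taken with respect to $\psi$.

A \emph{core} is a tame frame with finitely many middle points. In a core, the \emph{required} upsets are all decoys, together with all records that can be reached from the realized ones by zero or more instructions.

Suppose that a valuation on the core is given. A nonempty upset $U\subseteq B$ is \emph{harmless} if we can attach a point $x$ with $\up x=\{x\}\cup U$, and make some of the variables that hold throughout $U$ true at $x$, in such a way that $\tau(x)\supseteq\tau(r)$. The type of such a point is determined by its variables and by the set $\tau[U]$ of types occurring in $U$. Hence harmlessness depends only on $\tau[U]$ and $\tau(r)$, and is decidable from these finite sets.

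\begin{definition}
A \emph{certificate} for $\psi$ is a core with $h\le m$, together with a valuation of the variables of $\psi$ under which $\psi$ is false at $r$ and all required upsets are harmless.
\end{definition}

\begin{theorem}\label{thm:comp}
The following are equivalent.
\begin{enumerate}
\item $\psi\notin L_E$.
\item $\psi$ is refuted in an idle frame or has a certificate.
\item $\psi$ is refuted in an idle frame or in a standard frame.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication from (3) to (1) is Lemma~\ref{lem:sound}.

For (2) to (3), take a certificate. For each required upset, add a middle point $x$ that realizes it, with $\tau(x)\supseteq\tau(r)$. The resulting frame is standard. The old points other than $r$ see nothing new. The type of $r$ is also unchanged, by induction on subformulas: an implication false at $r$ keeps its witness, and an implication true at $r$ holds at every new point. So $\psi$ remains false at $r$.

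For (1) to (2), let $\G$ and $V$ be given by Lemma~\ref{lem:canon}. By (I), $\G$ has at most $K$ leaves.

Suppose first that $\G$ validates $\gamma$. Take a finite witnessed set containing the root and all leaves, and regard it as a Kripke frame. It refutes $\psi$ by Lemma~\ref{lem:select}, and it validates (I). Its points see the same leaves as in $\G$, and every colouring of the leaves is induced by a valuation on $\G$. So it validates $\gamma$ too, and is idle.

Otherwise $\G$ is normal by Lemma~\ref{lem:shape}. Let $S$ be the set of $\tau$-maximal points in $B$. It contains the leaves. The $\tau$-maximal points of one type form an antichain, so there are at most two of them in each $A_i$ and at most one in $C$. Thus $S$ is finite, and
\begin{equation}
\text{every point of $B$ sees a point of $S$ of the same type.}\tag{$*$}
\end{equation}
List $S\cap C$ as $c_0>\dots>c_h$, so that $\tau(c_0)\supsetneq\dots\supsetneq\tau(c_h)$. The set $C$ is an upset and a chain. If two of its points agree on the variables of $\psi$, then by induction on formulas all points between them have the same type. Hence $h\le m$.

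Enlarge $S$ to a finite set $S'$ by adding the root, one point of each type that occurs among the middle points, and one point with support $J$ for each marker $J$. This adds no point of $C$. Now apply Lemma~\ref{lem:ladder}(3) to each component of $A_1$ or $A_2$ that meets $S'$. If the component is finite, add all of it. If it is infinite, add a tail $(a_k)_{k\ge k_0}$ that contains its points from $S'$. Let $\F$ be the resulting poset, regarded as a Kripke frame, and let $B'$ be its intersection with $B$.

Supports in $\F$ are the same as in $\G$, and the added tails are rays. Therefore $\F$ is a core. Whenever a point of $\F$ sees a point $y$ of $\G$, it sees a point of $\F$ of type $\tau(y)$; this follows from (N3), $(*)$ and the choice of $S'$. So $\F$ is witnessed, and the restriction of $V$ preserves types.

It remains to show that the required upsets of $\F$ are harmless. Say that a middle point $x$ of $\G$ \emph{represents} $U\subseteq B'$ if $\up x\cap B'=U$. In that case the proper successors of $x$ have exactly the types in $\tau[U]$, by (N3) and $(*)$. Also $\tau(x)\supseteq\tau(r)$. So represented upsets are harmless. The records realized in $\F$ are represented, and the next claim therefore finishes the proof.

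\begin{claim}
All decoys of $\F$ are represented, and the set of represented records of $\F$ is closed under the instructions of $\M$.
\end{claim}

Let $D_j$ be the admissible upset of $\G$ on which all formulas of $\tau(c_j)$ are true under $V$, and let $D_{-1}=\varnothing$. By $(*)$, a point $x$ of $\G$ sees $c_j$ iff $\up x\cap C\not\subseteq D_{j-1}$. Moreover, $C\subseteq D_h$. So, if $d$ and $d'$ have the values $D_{j-1}$ and $D_j$, then $c_j$ passes $\s{pt}$, and
\begin{equation}
x\text{ passes }\s{ptr}\quad\text{iff}\quad \up x\cap C\cap B'=\{c_0,\dots,c_j\}.\tag{$**$}
\end{equation}

Let $x$ represent $[t,v_1,v_2,j]$, and let an instruction $I=(t,o,t')$ lead from this record to $[t',v'_1,v'_2,j']$. Choose a proper valuation on $\G$ as follows. Give $d$ and $d'$ the values $D_{j'-1}$ and $D_{j'}$. In each $A_i$, use Lemma~\ref{lem:name}(2) to name the triple of $\F$ whose middle point is $v_i$, except that for $o=\s{dec}_i$ we name the triple whose last point is $v_i$. Then $\gamma^*$ is false at $r$.

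We check that $\s{pre}_I$ is false at $r$. The point $x$ passes $\s{st}_t$. It sees $v_i$ but not the partner of $v_i$, so it passes $\s{at}_i$, or $\s{at}_i^+$ in the exceptional case. If $o=\s{zero}_i$, then $x$ does not see the partner $2i-1$ of $v_i=2i$, so it passes $\s{nil}_i$. If $o\ne\s{adv}$, then $j'=j$ and $x$ passes $\s{ptr}$ by $(**)$. If $o=\s{adv}$, then $j<j'$, so $x$ passes $\s{in}$, while $c_{j'}$ passes $\s{pt}$.

Since $\G$ validates (VII), $\s{post}_I$ is false at $r$. By Lemma~\ref{lem:tests} and $(**)$, a point that passes its tests represents $[t',v'_1,v'_2,j']$.

For the decoys of $[t,v_1,v_2,j]$, name the triples with middle points $v_1$ and $v_2$, and give $d$ and $d'$ the values $D_{j-1}$ and $D_j$. Then $\gamma^*\vee\s{No}(\s{pt})$ is false at $r$. So (VIII), Lemma~\ref{lem:tests} and $(**)$ provide representing points. This proves the claim.
\end{proof}

\subsection{Reductions}\label{sec:red}

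We begin with the lower bound. Define
\[\eta_i^0=\neg\alpha_{2i-1},\qquad \eta_i^1=\neg\alpha_{2i},\qquad \eta_i^2=\nu_{2i-1}\to p\vee\neg p,\qquad \eta_i^{k+3}=\lambda_i\wedge\eta_i^{k+2}\to\eta_i^k\vee\eta_i^{k+1},\]
and let $\s{val}_i(k)$ be the test $(\eta_i^k,\eta_i^{k+1})$.

Consider a good valuation on a tame frame under which $\eta_i^2$ is false at $r$. Then some non-leaf has support $\{2i-1\}$. It is incomparable with the leaf $2i$, so the top block of $A_i$ is a ray and this point is its $a_2$. The only point of $A_i$ that sees $a_k$ and $a_{k+1}$ but not $a_{k+2}$ is $a_{k+3}$. Hence, by induction, $\eta_i^k$ is false exactly at the points that see $a_k$. By Lemma~\ref{lem:ladder}(2), a point $x$ passes $\s{val}_i(k)$ iff $\up x\cap A_i=\up a_{k+1}$.

With $d_0=d$ and fresh variables $d_1,\dots,d_n$, put
\begin{align*}
\psi_n={}&\s{No}(\s{st}_f,\s{val}_1(0),\s{val}_2(0))\to\\
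&\qquad\gamma\vee\eta_1^2\vee\eta_2^2\vee\bigvee_{k=1}^n(\nu_5\wedge d_k\to d_{k-1})\vee\s{No}(\s{st}_s,\s{val}_1(2^n),\s{val}_2(0),\s{in}).
\end{align*}
The formula $\eta_i^k$ has length $O(2^k)$, so $\psi_n$ can be written down in time polynomial in $2^{2^n}$.

\begin{lemma}\label{lem:lower}
$n\in E$ iff $\psi_n\in L_E$.
\end{lemma}
\begin{proof}
We identify records over the two anchored rays with configurations of $\M$.

Let $n\in E$. Idle frames validate $\psi_n$, so by Theorem~\ref{thm:comp} it suffices to consider a standard frame. Suppose that the consequent of $\psi_n$ is false at some point under $V$. This point is $r$, and $V$ is good. A record $\tup{s,2^n,0,j}$ with $\up c_j\subseteq V(d_0)$ is realized. There are also points $e_k\in C\cap V(d_k)\setminus V(d_{k-1})$ for $1\le k\le n$. As $C$ is a chain, $c_j>e_1>\dots>e_n$, and so $j+n\le h$. By Lemma~\ref{lem:machine}(1), the record $\tup{f,0,0,h}$ is realized. Hence the antecedent of $\psi_n$ is false at $r$.

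Let $n\notin E$. Take the frame in which each $A_i$ is a single anchored ray, $h=n$, and the middle points are the following:
\begin{itemize}
\item for each marker $J$ other than $\{1,2\}$ and $\{3,4\}$, a point whose proper successors are just the leaves in $J$;
\item a point for each decoy;
\item a point for each record reachable from $\tup{s,2^n,0,0}$.
\end{itemize}
This frame is standard. Put $V(q_j)=\{j\}$, $V(p)=\{1,3\}$ and $V(d_k)=\up c_k$. Then the consequent of $\psi_n$ is false at $r$. A point that passes the tests in the antecedent would see the leaves $2$, $4$ and $f$ and no other state, so it would be a middle point of the second or third kind. It cannot realize a decoy, by the tests $\s{val}_i(0)$. It cannot realize a record, by Lemma~\ref{lem:machine}(1). So the antecedent is true at $r$, and $\psi_n\notin L_E$ by Lemma~\ref{lem:sound}.
\end{proof}

The upper bound is where the decoys are used.

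\begin{lemma}\label{lem:upper}
The set of formulas that have a certificate is r.e.\ in $E$. For a formula in $m$ variables, the search for a certificate consults only $E\cap[0,m]$.
\end{lemma}
\begin{proof}
An upset of a ray is finite or is the whole ray. So an upset of $A_i$ in a core consists of some whole blocks followed by a finite upset of the next block, if there is one. Therefore cores, and valuations of finitely many variables on them, have finite descriptions and can be listed effectively. The operations $\cap$, $\cup$, $\to$ are computable on these descriptions: $U\setminus U'$ meets each ray in a finite or cofinite set, and $U\to U'$ is the complement of its downward closure. It thus suffices to decide, from $E\cap[0,m]$, whether a given core with $h\le m$ and a given valuation form a certificate for $\psi$.

Compute the truth sets of the subformulas of $\psi$, and check that $\psi$ is false at $r$. Next compute a number $N\ge2$ such that, in each ray, all points $a_k$ with $k\ge N-2$ have the same type. For $k\ge N$, each of $\up a_k$ and $\up a_{k-1}\cup\up a_k$ contains $a_0,\dots,a_{N-2}$ and all higher blocks, and contains no point of a lower block. Hence
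\begin{equation}
\tau[\up a_k]=\tau[\up a_{k-1}\cup\up a_k]=\tau[\up a_N]\qquad(k\ge N).\tag{$\dagger$}
\end{equation}
So all decoys are harmless iff the finitely many decoys whose positions have indices at most $N$ are harmless. We check this.

If the check succeeds, consider a record one of whose positions has index at least $N$. By $(\dagger)$, it has the same set of types as one of its decoys, so it is harmless. Only finitely many other records exist. For each of these that is not harmless, we must verify that it cannot be reached from any of the finitely many realized records. Instructions preserve the pair of rays, so each such question is a reachability question for some $\M^Z$ with bound $h\le m$. Lemma~\ref{lem:machine}(2) decides it from $E\cap[0,m]$.
\end{proof}

We can now prove the two main theorems, which we restate.

\begin{mainone}
From an index of an r.e.\ set $E$ one can compute a finite axiomatization of a Kripke complete logic $L_E\in\Ext\IPC$ such that $E\le_m L_E\le_T E$.
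\end{mainone}
\begin{proof}
The axioms (I)--(VIII) are computable from the index. Idle and standard frames are Kripke frames, so $L_E$ is Kripke complete by Theorem~\ref{thm:comp}. Lemma~\ref{lem:lower} gives $E\le_m L_E$. The formulas refuted in idle frames form an r.e.\ set. So, by Theorem~\ref{thm:comp} and Lemma~\ref{lem:upper}, the complement of $L_E$ is r.e.\ in $E$. Since $L_E$ is r.e., we conclude that $L_E\le_T E$.
\end{proof}

\begin{maintwo}
For every r.e.\ set $E$ and every $m$, the $m$-variable fragment of $L_E$ is decidable.
\end{maintwo}
\begin{proof}
For formulas in $m$ variables, the enumeration of non-theorems in the previous proof uses only the finite set $E\cap[0,m]$, which can be built into the algorithm. So both the fragment and its complement are r.e.
\end{proof}

\end{document}
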